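\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the optimal access cost of\\ locally repairable convertible codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Code conversion in the merge regime turns several stored codewords into one codeword of a longer code. Kong proved a lower bound on the number of symbols that must be read and written when the final code is locally repairable, and constructed codes that attain it.

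We give short, self-contained proofs of both parts. The construction shifts the initial codewords and adds their syndromes. It uses a single initial code, has locality $r$, and works over every field $\F_q$ such that $r+1$ divides $q-1$ and $q$ exceeds both code lengths. This includes all fields allowed in Kong's explicit family. The lower bound follows from one counting inequality applied twice, with no linearity assumption.
\end{abstract}

\section{Introduction}

The erasure code in a storage system is chosen to suit the failure rate of its devices, and this rate changes as the devices age. Maturana and Rashmi \cite{MR22} introduced \emph{convertible codes} so that stored data can be moved to a new code without being decoded in full. In the \emph{merge regime}, several codewords of an initial code become one codeword of a final code, and the aim is to touch as few symbols as possible.

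Kong \cite{Kong23} studied this problem for locally repairable codes (LRCs), in which each symbol can be computed from a few others. The main result of that paper has two parts: a lower bound on the access cost \cite[Theorem IV.4]{Kong23}, and an explicit family that attains it \cite[Corollary III.2]{Kong23}. In this paper, we prove both parts at full strength, using only elementary linear algebra and the pigeonhole principle.

\subsection{The Setup and Related Results}

An $(n,K)$ code is a subset of $\F_q^n$ of size $q^K$. It need not be linear.

\begin{definition}[Locality, \cite{GHSY12,PD14}]
An $(n,K)$ code is an \emph{$(n,K,r)$-LRC} if each coordinate $j$ has a \emph{recovering set}, that is, a set of at most $r$ other coordinates whose symbols determine the $j$-th symbol of every codeword.
\end{definition}

The minimum distance of an $(n,K,r)$-LRC satisfies the Singleton-type bound
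\begin{equation}\label{eq:singleton}
d\le n-K-\lceil K/r\rceil+2
\end{equation}
of \cite{GHSY12,PD14}, which we reprove in Lemma \ref{lem:support}. The code is \emph{optimal} if equality holds.

\begin{definition}[Convertible code, \cite{MR22}]
Let $\zeta\ge2$. An \emph{$(n^I,K;n^F,\zeta K)$ convertible code} consists of an $(n^I,K)$ code $\C^I$, an $(n^F,\zeta K)$ code $\C^F$, a bijection $T:(\C^I)^\zeta\to\C^F$, and sets $U_s,R_s\subseteq[n^I]$ for $s\in[\zeta]$, with the following properties.
\begin{enumerate}
\item The \emph{remaining symbols}, those of the $s$-th input in $U_s$ for $s\in[\zeta]$, are copied to fixed and distinct positions of the output.
\item All other output symbols, the \emph{new symbols}, are functions of the \emph{read symbols}, those of the $s$-th input in $R_s$ for $s\in[\zeta]$.
\end{enumerate}
The \emph{read access cost} is $\sum_s|R_s|$ and the \emph{write access cost} is $n^F-\sum_s|U_s|$. If both codes are optimal LRCs with locality $r$, we speak of an \emph{optimal $(n^I,K,r;n^F,\zeta K,r)$ LRCC}.
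\end{definition}

The sets $U_s$ and $R_s$ may intersect. Note that all $\zeta$ inputs belong to the \emph{same} code $\C^I$.

Kong's construction evaluates polynomials as Tamo and Barg do \cite{TB14}. Its conversion acts on coefficient vectors through $K\times K$ matrices, and most of the work goes into showing that these matrices preserve a certain subspace \cite[Lemma III.3 and Appendix A]{Kong23}. Ge, Cai and Tang \cite{GCT26a} recover it from a Chinese remainder framework with two compatibility conditions. They also gave constructions through parity-check matrices, for MDS codes \cite{GCT24} and for LRCs \cite{GCT25}, in a model that lets the inputs come from different codes. Shi, Fang and Gao \cite{SFG25} use automorphisms of the rational function field, under a subgroup condition and an upper bound on $\zeta$. For MDS codes over small fields, see also \cite{RKSVK25}.

Kong's lower bound assumes that $\C^F$ is linear, but assumes no linearity of $\C^I$ or $T$. Its proof uses a case analysis and a covering lemma for recovering sets \cite[Lemmas IV.1--IV.3]{Kong23}. The bound was extended to $(r,\delta)$-locality in \cite{GCT25,SFG25}. The simplest earlier derivation we know is that of Gruica, Jany and Kruglik \cite{GJK26}. They bound the costs by generalized Hamming weights and then estimate these weights by the Singleton-type bound. They require both codes and $T$ to be linear. Ge, Cai and Tang \cite{GCT26b} extend the general bounds of \cite{GJK26} to nonlinear codes through entropy/length profiles.

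\subsection{Our Contribution}

\begin{itemize}
\item First, we prove Kong's existence theorem under a weaker condition on the field (Corollary \ref{cor:family}). The conversion is a single linear equation between syndromes. Its correctness follows because an affine substitution preserves the degree of a polynomial, so no subspace or compatibility condition has to be verified.
\item Second, we prove Kong's lower bound for arbitrary codes and conversions (Theorem \ref{thm:lower}). The proof needs no case analysis of recovering sets, no weight hierarchy and no entropy.
\end{itemize}

The contribution is the short argument, and its ingredients have precedents. Good polynomials come from \cite{TB14}, and our explicit codes are shortenings of the cyclic LRCs of \cite{TBGC15}, up to scaling coordinates. Dilating the evaluation set is Kong's idea, and merging through parity checks appears in \cite{GCT24,GCT25}. As we recall it, the MDS construction of \cite{RKSVK25} combines these two ideas and uses a polynomial multiplier to discard surplus parities, so our construction should be regarded as its analogue with locality. The paper \cite{GJK26} also cites recent work on converting cyclic codes, which we have not seen.

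In the lower bound, fixing some of the inputs is the method of \cite{Kong23}. For linear conversions our proof is a condensed form of the support argument of \cite{GJK26}. The saving is that one count replaces the general machinery and covers the nonlinear case as well. In view of \cite{GCT26b}, we do not claim the removal of linearity as new.

\subsection{Notations}

We write $[n]=\{1,\ldots,n\}$. In Section \ref{sec:construction}, a \emph{vector} is a function $\bc:\F_q\to\F_q$. It is a vector \emph{on} $X$ if it vanishes outside $X$, and we then regard it as a word of length $|X|$. For a polynomial $f$, put
\[
\langle\bc,f\rangle=\sum_{x\in\F_q}\bc(x)f(x).
\]
For a permutation $\varphi$ of $\F_q$, the \emph{shift} $\varphi\bc$ is defined by $(\varphi\bc)(\varphi(x))=\bc(x)$. Thus $\langle\varphi\bc,f\rangle=\langle\bc,f\circ\varphi\rangle$. For a set $\D$ of words, $\supp\D$ is the set of coordinates at which the words of $\D$ do not all agree.

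\subsection{Organization of the Paper}

Section \ref{sec:construction} gives the construction. Section \ref{sec:lower} proves the lower bound and shows that the construction meets it. Section \ref{sec:conclusion} concludes.

\section{Constructions of locally repairable convertible codes}\label{sec:construction}

We first describe a family of optimal LRCs by parity checks. After an example, we give the general conversion and then an explicit choice of its data.

\subsection{Optimal LRCs through parity checks}

Fix a polynomial $g\in\F_q[x]$ of degree $r+1$, where $r\ge1$. A \emph{block} is a set of $r+1$ elements of $\F_q$ on which $g$ is constant. Since $g$ takes each value at most $r+1$ times, distinct blocks are disjoint and give distinct values of $g$. A vector is \emph{balanced} if it vanishes outside the blocks and sums to zero on each block. For $l\ge1$, define
\[
\C_l=\{\bc\text{ balanced}:\ \langle\bc,f\rangle=0\text{ whenever }\deg f\le l(r+1)\},
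\]
and let $\C_l(X)$ consist of the members of $\C_l$ that are vectors on $X$. Define the \emph{syndrome}
\[
\sigma_l(\bc)=\bigl(\langle\bc,x^j\rangle:\ 1\le j\le l(r+1),\ (r+1)\nmid j\bigr)\in\F_q^{lr}.
\]

\begin{lemma}\label{lem:codes}
\begin{enumerate}
\item A balanced vector $\bc$ lies in $\C_l$ if and only if $\sigma_l(\bc)=\mathbf 0$.
\item If $P$ is a union of $l$ blocks, then $\sigma_l$ maps the balanced vectors on $P$ bijectively onto $\F_q^{lr}$.
\item If $X$ is a union of $m>l$ blocks, then $\C_l(X)$ is an optimal $(m(r+1),(m-l)r,r)$-LRC, of distance $l(r+1)+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=l(r+1)$. A balanced vector is orthogonal to $1,g,\ldots,g^l$, because these are constant on blocks. Together with the monomials in $\sigma_l$, they have each of the degrees $0,\ldots,L$ once, so they span the polynomials of degree at most $L$. This proves 1).

A nonzero $\bc\in\C_l$ has weight at least $L+2$. Otherwise some $f$ of degree at most $L$ would vanish at all but exactly one of its nonzero positions, giving $\langle\bc,f\rangle\ne0$. Since $|P|=L$, the map $\sigma_l$ is therefore injective on the balanced vectors on $P$. These form a space of dimension $lr$, which proves 2).

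By 1) and 2), $\C_l(X)$ has dimension $mr-lr$. The block sums give locality $r$, and the right-hand side of \eqref{eq:singleton} equals $L+2$. This proves 3).
\end{proof}

\subsection{An illustrative example}

\begin{example}
Let $\F_{16}=\F_2(\beta)$ with $\beta^4=\beta+1$, and take $g=x^3$ and $\omega=\beta^5$. The blocks are $H_i=\beta^i\{1,\omega,\omega^2\}$ for $0\le i\le4$. Put $P=H_0$ and $A=H_1\cup H_2$, so that $\beta^2A=H_3\cup H_4$. Then $\C_1(A\cup P)$ is a $(9,4,2)$-LRC and $\C_1(\F_{16}^*)$ is a $(15,8,2)$-LRC. Given $\bc_1,\bc_2\in\C_1(A\cup P)$, define $\bw$ by
\begin{align*}
\bw(x)&=\bc_1(x),\qquad \bw(\beta^2x)=\bc_2(x) &&(x\in A),\\
\bw(x)&=\bc_1(x)+\beta^8\bc_2(x)+\beta^{10}\bc_2(\omega^2x) &&(x\in P).
\end{align*}
This vector is balanced. For $j=1,2$ we have $\beta^8+\beta^{10}\omega^j=\beta^{2j}$, and hence
\[
\langle\bw,x^j\rangle=\langle\bc_1,x^j\rangle+\beta^{2j}\langle\bc_2,x^j\rangle=0.
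\]
So $\bw\in\C_1(\F_{16}^*)$. The conversion writes three symbols. It reads four, since two symbols of $\bc_s$ on $P$ determine the third.
\end{example}

\subsection{Constructions of LRCCs with optimal access costs}

Let $\zeta\ge2$, $k\ge1$ and $1\le l^F\le l^I$, and put\footnote{The construction section of \cite{Kong23} prints $n^F=(k+l^F)(r+1)$. The code constructed there has the length given here.}
\[
n^I=(k+l^I)(r+1),\qquad n^F=(\zeta k+l^F)(r+1).
\]

\textbf{Construction I}: Let $A$, $P$ and $B$ be disjoint unions of $k$, $l^F$ and $l^I-l^F$ blocks, respectively. Let $\varphi_1,\ldots,\varphi_\zeta$ be invertible affine maps of $\F_q$ that send blocks to blocks, such that $P,\varphi_1(A),\ldots,\varphi_\zeta(A)$ are pairwise disjoint. Put
\[
h(x)=\prod_{b\in g(B)}(g(x)-b),
\]
with $h=1$ if $B$ is empty. This polynomial has degree $(l^I-l^F)(r+1)$. It is constant on each block, zero on $B$, and nonzero on $A\cup P$.

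The initial code $\C^I$ is $\C_{l^I}(A\cup P\cup B)$ with the coordinate $x$ multiplied by $h(x)$ for each $x\in A\cup P$. The final code is
\[
\C^F=\C_{l^F}\bigl(P\cup\varphi_1(A)\cup\cdots\cup\varphi_\zeta(A)\bigr).
\]
Let $\ba_s$ and $\bp_s$ be the parts of the $s$-th initial codeword on $A$ and on $P$. The conversion $T$ outputs
\begin{equation}\label{eq:conversion}
\bw=\sum_{s=1}^{\zeta}\varphi_s\ba_s+\bp,
\qquad\text{where}\qquad
\sigma_{l^F}(\bp)=\sum_{s=1}^{\zeta}\sigma_{l^F}(\varphi_s\bp_s)
\end{equation}
and $\bp$ is a balanced vector on $P$. By Lemma \ref{lem:codes}, exactly one such $\bp$ exists.

\begin{theorem}\label{thm:construction}
Construction I gives an optimal $(n^I,kr,r;n^F,\zeta kr,r)$ LRCC with write access cost $l^F(r+1)$ and read access cost $\zeta l^Fr$.
\end{theorem}

\begin{proof}
Both codes are optimal LRCs with these parameters by Lemma \ref{lem:codes}, since scaling coordinates by nonzero constants changes neither distance nor locality.

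Put $\bc_s=\ba_s+\bp_s$. As $h$ vanishes on $B$, we have $\bc_s=h\be_s$ pointwise for some $\be_s\in\C_{l^I}$. Thus $\bc_s$ is balanced, and so are $\ba_s$, $\bp_s$ and their shifts. If $\deg f\le l^F(r+1)$, then $h\cdot(f\circ\varphi_s)$ has degree at most $l^I(r+1)$, so
\[
\langle\varphi_s\bc_s,f\rangle=\langle\be_s,\,h\cdot(f\circ\varphi_s)\rangle=0.
\]
Therefore $\sigma_{l^F}(\bw)=\sum_s\sigma_{l^F}(\varphi_s\bc_s)=\mathbf 0$. Since $\bw$ is balanced, it lies in $\C^F$.

The word $\bw$ contains a copy of each $\ba_s$. Each $\ba_s$ determines its initial codeword, because $|P\cup B|=l^I(r+1)$ is less than the distance of $\C^I$. So $T$ is injective, and it is bijective because both sides have $q^{\zeta kr}$ elements.

The new symbols are the $l^F(r+1)$ symbols of $\bp$, and they depend only on $\bp_1,\ldots,\bp_\zeta$. Each $\bp_s$ is balanced, so it suffices to read $r$ symbols from each of its $l^F$ blocks.
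\end{proof}

\subsection{A family of LRCCs with optimal access costs}

\begin{corollary}\label{cor:family}
Let $\zeta\ge2$, $r,k\ge1$ and $1\le l^F\le l^I$. If $q$ is a prime power with
\begin{equation}\label{eq:field}
(r+1)\mid(q-1)\qquad\text{and}\qquad q>\max\{n^I,n^F\},
\end{equation}
then there is an explicit optimal $(n^I,kr,r;n^F,\zeta kr,r)$ LRCC over $\F_q$ with write access cost $l^F(r+1)$ and read access cost $\zeta l^Fr$.
\end{corollary}

\begin{proof}
Take $g=x^{r+1}$. Let $\beta$ generate $\F_q^*$ and let $H$ be the subgroup of order $r+1$. The blocks are the cosets $H,\beta H,\beta^2H,\ldots$, and by \eqref{eq:field} at least the first $\max\{k+l^I,\zeta k+l^F\}$ of them are distinct. Let $P$ be the union of the first $l^F$ cosets, $A$ of the next $k$, and $B$ of the next $l^I-l^F$. Put $\varphi_s(x)=\beta^{(s-1)k}x$. Then $P,\varphi_1(A),\ldots,\varphi_\zeta(A)$ partition the first $l^F+\zeta k$ cosets, and Theorem \ref{thm:construction} applies.
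\end{proof}

\begin{remark}
In \cite[Corollary III.2]{Kong23} it is assumed that $l^F\le\min\{k,l^I\}$, that $k(r+1)$ divides $q-1$, and that
\[
q-1\ge k(r+1)\max\{\zeta+1,\lceil l^I/k\rceil+2\}.
\]
These conditions imply \eqref{eq:field}. For fixed $r$, the field size in \eqref{eq:field} can be taken linear in $\max\{n^I,n^F\}$: use a suitable power of a fixed prime power that is congruent to $1$ modulo $r+1$.
\end{remark}

\begin{remark}
For $r\ge2$, Construction I also covers the sufficient condition for a general $g$ in \cite[Corollary III.1]{Kong23}. There $k\ge2$, and for each $s$ a bijection $a\mapsto a'$ carries the blocks of $A$ to blocks. One matrix is assumed to send $(1,a,\ldots,a^{r-1})$ to $(1,a',\ldots,(a')^{r-1})$ for all $a\in A$. So $(a')^e=t_e(a)$ for polynomials $t_e$ of degree less than $r$, where $1\le e<r$. Since $|A|\ge2r+2$, the identities $t_{e+1}=t_1t_e$ on $A$ hold as polynomials. Hence $t_{r-1}=t_1^{r-1}$, which forces $t_1=\lambda x+\mu$ with $\lambda\neq0$. Now $g\circ t_1-\lambda^{r+1}g$ has degree at most $r$ and is constant on a block, so it is constant. Thus $\varphi_s=t_1$ sends every block to a block.
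\end{remark}

\section{Lower bounds on the access cost}\label{sec:lower}

The only tool is the Singleton-type bound, written for subsets of a code and without rounding. It is known \cite{GHSY12,PD14,TB14}, and we include the usual argument as an induction.

\begin{lemma}\label{lem:support}
Let $\C$ be a code with locality $r$ and minimum distance $d$. If $\D\subseteq\C$ and $|\D|\ge q^t$ for an integer $t\ge1$, then
\[
|\supp\D|\ge d-2+\Bigl(1+\frac1r\Bigr)t.
\]
\end{lemma}

\begin{proof}
Suppose $t\le r$. The words of $\D$ stay distinct when $d-1$ coordinates of $\supp\D$ are deleted. So $|\supp\D|\ge d-1+t$, which is enough.

For $t>r$ we use induction. Pick $j\in\supp\D$, and let $I$ be the part of a recovering set of $j$ that lies in $\supp\D$. Then $1\le|I|\le r$. Some $q^{t-|I|}$ words of $\D$ agree on $I$, and hence also at $j$. Applying the lemma to these words gives
\[
|\supp\D|\ge|I|+1+d-2+\Bigl(1+\frac1r\Bigr)(t-|I|)\ge d-2+\Bigl(1+\frac1r\Bigr)t.\qedhere
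\]
\end{proof}

Taking $\D=\C$ gives \eqref{eq:singleton}. Two other choices of $\D$ give Kong's bound.

\begin{theorem}\label{thm:lower}
Consider any $(n^I,K;n^F,\zeta K)$ convertible code whose final code has locality $r$ and minimum distance $d$. Put
\[
\Delta=n^F-2d-(\zeta-1)K-\Bigl\lceil\frac{(\zeta-1)K}{r}\Bigr\rceil+3.
\]
The write access cost is at least
\[
n^F-\zeta(\Delta+d-1)=\zeta\Bigl(d+(\zeta-1)K+\Bigl\lceil\frac{(\zeta-1)K}{r}\Bigr\rceil-2\Bigr)-(\zeta-1)n^F.
\]
The read access cost is at least
\[
\begin{cases}
\zeta K,&\text{if }\Delta\le0\text{ or }d>n^I-K+1,\\[2pt]
\zeta\bigl(K-\bigl\lceil\frac{r\Delta}{r+1}\bigr\rceil\bigr),&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $s\in[\zeta]$. Fix the $s$-th input and vary the others. This gives $q^{(\zeta-1)K}$ final codewords that agree on the $|U_s|$ symbols copied from the $s$-th input. By Lemma \ref{lem:support},
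\[
n^F-|U_s|\ge d-2+\Bigl(1+\frac1r\Bigr)(\zeta-1)K.
\]
Rounding up gives $|U_s|\le\Delta+d-1$, and summing over $s$ gives the write bound.

Now suppose that $t=K-|R_s|$ is positive. Some $q^t$ initial codewords agree on $R_s$. Let the $s$-th input range over these, and fix the others. No read symbol changes, so the resulting $q^t$ final codewords differ only in symbols copied from $U_s\setminus R_s$. By Lemma \ref{lem:support},
\[
d-2+\Bigl(1+\frac1r\Bigr)t\le|U_s\setminus R_s|\le\min\{\Delta+d-1,\ n^I-K+t\}.
\]
The second term of the minimum forces $d\le n^I-K+1$. The first forces $\Delta>0$ and
\[
t\le\Bigl\lfloor\frac{r(\Delta+1)}{r+1}\Bigr\rfloor=\Bigl\lceil\frac{r\Delta}{r+1}\Bigr\rceil.
\]
So $|R_s|\ge K$ in the first case of the read bound, and $|R_s|\ge K-\lceil r\Delta/(r+1)\rceil$ in the second. Summing over $s$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:tight}
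If the final code is an optimal $((\zeta k+l^F)(r+1),\zeta kr,r)$-LRC, then the write access cost is at least $l^F(r+1)$ and the read access cost is at least $\zeta r\min\{k,l^F\}$. In particular, for $l^F\le\min\{k,l^I\}$ the codes of Theorem \ref{thm:construction} and Corollary \ref{cor:family} minimize both costs.
\end{corollary}

\begin{proof}
Here $K=kr$ and $d=l^F(r+1)+2$, so $\Delta=(k-l^F)(r+1)-1$ and $\Delta+d-1=k(r+1)$. This gives the write bound. If $l^F\ge k$, then $\Delta<0$. Otherwise $\lceil r\Delta/(r+1)\rceil=(k-l^F)r$. In both cases Theorem \ref{thm:lower} gives the read bound.
\end{proof}

\section{Conclusion and further research}\label{sec:conclusion}

We have reproved both parts of Kong's result. For $l^F\le\min\{k,l^I\}$, merging $\zeta$ codewords requires $\zeta l^Fr$ reads and $l^F(r+1)$ writes, and the conversion \eqref{eq:conversion} achieves this over every field satisfying \eqref{eq:field}. The argument leaves two questions untouched.
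\begin{enumerate}
\item The construction needs $l^F\le l^I$. What is the exact read access cost when $l^I<l^F<k$ and $d\le n^I-kr+1$?
\item The initial and final codes share one polynomial $g$. Is there an equally short construction when their localities differ?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{MR22}
F.~Maturana and K.~V. Rashmi, ``Convertible codes: Enabling efficient conversion of coded data in distributed storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~7, 2022.

\bibitem{Kong23}
X.~Kong, ``Locally repairable convertible codes with optimal access costs,'' arXiv:2308.06802, 2023.

\bibitem{GHSY12}
P.~Gopalan, C.~Huang, H.~Simitci, and S.~Yekhanin, ``On the locality of codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~11, 2012.

\bibitem{PD14}
D.~S. Papailiopoulos and A.~G. Dimakis, ``Locally repairable codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, 2014.

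\bibitem{TB14}
I.~Tamo and A.~Barg, ``A family of optimal locally recoverable codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.

\bibitem{GCT26a}
S.~Ge, H.~Cai, and X.~Tang, ``Convertible polynomial evaluation codes in the merge regime: A skew-polynomial framework,'' arXiv:2608.24179, 2026.

\bibitem{GCT24}
S.~Ge, H.~Cai, and X.~Tang, ``MDS generalized convertible code,'' arXiv:2407.14304, 2024.

\bibitem{GCT25}
S.~Ge, H.~Cai, and X.~Tang, ``Locally repairable convertible codes: Improved lower bound and general construction,'' arXiv:2504.06734, 2025.

\bibitem{SFG25}
H.~Shi, W.~Fang, and Y.~Gao, ``Bounds and optimal constructions of generalized merge-convertible codes for code conversion into LRCs,'' arXiv:2504.09580, 2025.

\bibitem{RKSVK25}
V.~Ramkumar, X.~Kong, G.~Y. Sai, M.~Vajha, and M.~N. Krishnan, ``On MDS convertible codes in the merge regime,'' arXiv:2508.06219, 2025.

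\bibitem{GJK26}
A.~Gruica, B.~Jany, and S.~Kruglik, ``Linear code conversion in the merge regime: General bounds and Reed--Muller constructions,'' arXiv:2606.27179, 2026.

\bibitem{GCT26b}
S.~Ge, H.~Cai, and X.~Tang, ``Entropy/length profile bounds for the conversion of (non)linear codes in the merge regime,'' arXiv:2610.15252, 2026.

\bibitem{TBGC15}
I.~Tamo, A.~Barg, S.~Goparaju, and R.~Calderbank, ``Cyclic LRC codes and their subfield subcodes,'' arXiv:1502.01414, 2015.

\end{thebibliography}

\end{document}
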